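\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\defn}[1]{{\bfseries\itshape #1}}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Positivity via hyperbolic polynomials]{Positivity for spaces of quasi-exponentials via hyperbolic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
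Let $V$ be a space spanned by functions $e^{h_1u}p_1(u),\dots,e^{h_Nu}p_N(u)$, where the $p_i$ are polynomials and the $h_i$ are nonnegative. Karp, Mukhin, and Tarasov proved that if the Wronskian of $V$ has only real zeros, then $V$ is totally nonnegative about every point to the right of these zeros, and totally positive there if every $h_i$ is positive. We give a short, self-contained proof which needs no Bethe algebras, $\tau$-functions, or representation theory. For spaces of polynomials, the values of a Pl\"ucker coordinate on a fiber of the Wronski map are the roots of a polynomial which is hyperbolic in each linear factor of the Wronskian. G\aa rding's convexity lemma then reduces positivity to the case of spaces spanned by monomials. Hyperbolicity comes from the generic case of the Shapiro--Shapiro conjecture, which we prove directly by linear algebra.
\end{abstract}

\maketitle

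\section{Introduction}\label{sec_intro}

\noindent Let $f_1,\dots,f_N$ be linearly independent entire functions of $u$, with span $V=\langle f_1,\dots,f_N\rangle$. Their \defn{Wronskian}
$$
\Wr(f_1,\dots,f_N):=\det\big(f_j^{(i-1)}\big)_{1\le i,j\le N}
$$
is a nonzero entire function. A change of basis multiplies it by a constant, and we denote it by $\Wr(V)$ when this constant is immaterial. The following statement was conjectured by B.\ and M.\ Shapiro and proved by Mukhin, Tarasov, and Varchenko; other proofs appear in \cite{GHY,LP,Pur}.

\begin{thm}[Reality for polynomials \cite{MTV09a}]\label{reality}
A finite-dimensional space $V\subseteq\C[u]$ whose Wronskian has only real zeros has a basis in $\R[u]$.
\end{thm}

Karp and Purbhoo strengthened this to a statement about signs. For a partition $\lambda=(\lambda_1\ge\dots\ge\lambda_N\ge0)$, the corresponding \defn{Pl\"ucker coordinate} of $V$ about $u=t$ is
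\begin{equation}\label{plucker}
\det\big(f_j^{(\lambda_{N+1-i}+i-1)}(t)\big)_{1\le i,j\le N}.
\end{equation}
We say that $V$ is \defn{totally nonnegative} about $u=t$ if it has a basis for which all the numbers \eqref{plucker} are nonnegative, and \defn{totally positive} about $u=t$ if it has a basis for which they are all positive.

\begin{thm}[Positivity for polynomials \cite{KP}]\label{poly_positivity}
Let $f_1,\dots,f_N$ be complex polynomials with $\Wr(f_1,\dots,f_N)=(u+z_1)\cdots(u+z_n)$, where $z_1,\dots,z_n\ge0$. Then all the numbers \eqref{plucker} are nonnegative at $t=0$.
\end{thm}

Karp, Mukhin, and Tarasov extended Theorem \ref{poly_positivity} to \defn{quasi-exponentials}, that is, functions $e^{hu}p(u)$ with $p$ a polynomial. Our purpose is to give a simpler proof of their theorem.

\begin{thm}[Positivity for quasi-exponentials {\cite[Theorem 1.4]{KMT}}]\label{main}
Let $V=\langle e^{h_1u}p_1(u),\dots,e^{h_Nu}p_N(u)\rangle$ be an $N$-dimensional space of quasi-exponentials with
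\begin{equation}\label{main_wronskian}
\Wr(V)=e^{(h_1+\dots+h_N)u}(u+z_1)\cdots(u+z_n),\qquad z_1,\dots,z_n\in\R.
\end{equation}
\begin{enumerate}[label=(\roman*),leftmargin=*,itemsep=2pt]
\item\label{weak} If $h_1,\dots,h_N\ge0$, then $V$ is totally nonnegative about every real $t\ge-z_1,\dots,-z_n$.
\item\label{strict} If $h_1,\dots,h_N>0$, then $V$ is totally positive about every real $t>-z_1,\dots,-z_n$.
\end{enumerate}
\end{thm}

\begin{example}\label{eg_one}
Take $N=1$, $h_1=0$, and $t=0$, so that the Pl\"ucker coordinates are the derivatives at $0$ of the Wronskian $w$ itself. They depend linearly on $w$. Hence if they are nonnegative for $w=ug$ and for $w=g$, then they are nonnegative for $w=(u+z)g$ whenever $z\ge0$. Removing one factor at a time, we are left with the obvious case $w=u^j$.
\end{example}

Our main observation is that the induction of Example \ref{eg_one} works for every $N$. A Pl\"ucker coordinate is now a multivalued function of $w$, whose values are the roots $y$ of a homogeneous polynomial $P(y,w)$. By reality, these roots are real whenever $w=(au+b)g$, where $a,b\in\R$ and $g$ is a real polynomial with only real zeros. In other words, $P$ restricts to a hyperbolic polynomial in $(y,a,b)$. G\aa rding's convexity lemma \cite{Gar} then does the job that linearity did for $N=1$. To our knowledge, this deduction of Theorem \ref{poly_positivity} from Theorem \ref{reality} is new.

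We need Theorem \ref{reality} only for Wronskians with simple zeros, and we include a short proof of that case. It combines known objects (Calogero--Moser matrices, Dunkl operators, and Gaudin Hamiltonians) but uses none of their theory; see Remark \ref{rem_credit} for the sources. To pass from polynomials to quasi-exponentials we follow the strategy of \cite[Section 7]{KMT}, with some shortcuts.

For comparison, \cite{KMT} contains two proofs of Theorem \ref{main}. Both realize the Pl\"ucker coordinates as eigenvalues of positive semidefinite operators, and the difficulty lies in identifying these eigenvalues. The first proof relies on the correspondence between spaces of quasi-exponentials and eigenspaces of the Bethe algebra \cite{MTV08}, and on determinantal identities for higher Gaudin Hamiltonians \cite{ALTZ}. The second relies on \cite{KP}, where certain elements of $\C[\SG_n]$ are shown to commute and to satisfy the Pl\"ucker relations, by means of symmetric functions and the KP hierarchy. (Recent work of Zhu \cite{Zhu} on smaller values of $t$ uses the same elements.) The proof below constructs no operators for the Pl\"ucker coordinates and invokes none of these results. Its only outside ingredients are basic dimension theory of projective varieties, continuity of the roots of a polynomial, and Hurwitz's theorem in several variables.

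\subsection*{Outline}
Section \ref{sec_background} collects standard facts. We prove generic reality in Section \ref{sec_reality}, Theorem \ref{poly_positivity} in Section \ref{sec_positivity}, and Theorem \ref{main} in Section \ref{sec_quasi}. A reader who accepts Theorem \ref{reality} may skip Section \ref{sec_reality}.

\section{Background}\label{sec_background}

\noindent This section fixes notation and records what we need about Wronskians, hyperbolic polynomials, and holomorphic maps. None of it is new.

\subsection{Notation}
We write $\Delta_\lambda(f_1,\dots,f_N)$ for the number \eqref{plucker} at $t=0$. In particular, $\Delta_\varnothing$ is the value of the Wronskian at $0$. If $E$ is a finite-dimensional space of entire functions, then $\Wr$ and $\Delta_\lambda$ extend to linear maps on $\bigwedge^NE$. We view the Grassmannian $\Gr(N,E)$ as the subvariety of $\PP(\bigwedge^NE)$ formed by the nonzero \defn{decomposable} vectors $\omega=f_1\wedge\dots\wedge f_N$. Every such $\omega$ has $\Wr(\omega)\ne0$.

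\subsection{Wronskians}
For $x\in\C$ and $\xi=u-x$, the Vandermonde determinant gives
\begin{equation}\label{monomials}
\Wr(\xi^{i_1},\dots,\xi^{i_N})=\prod_{a<b}(i_b-i_a)\cdot\xi^{\,i_1+\dots+i_N-\binom N2}.
\end{equation}
By multilinearity, nonzero polynomials $f_1,\dots,f_N$ with Wronskian $w$ therefore satisfy
\begin{equation}\label{ord_deg}
\ord_xw\ge\sum_j\ord_xf_j-\binom N2,\qquad \deg w\le\sum_j\deg f_j-\binom N2,
\end{equation}
where $\ord_x$ is the order of vanishing at $x$. The first bound is attained if the orders $\ord_xf_j$ are distinct, and the second if the degrees are distinct. We also need the finiteness of the fibers of the Wronski map, which for polynomials goes back to \cite{EH}.

\begin{lem}\label{finite}
Let $E$ be a finite-dimensional space of entire functions, and let $w$ be a nonzero entire function. Only finitely many $V\in\Gr(N,E)$ have Wronskian proportional to $w$.
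\end{lem}

\begin{proof}
These $V$ form a projective variety, cut out of $\Gr(N,E)$ by the linear condition $\Wr(\omega)\in\C w$. If $w(x)\ne0$, this variety lies in the affine chart $\Wr(\omega)(x)\ne0$. A projective variety contained in an affine space is finite.
\end{proof}

\subsection{Hyperbolic polynomials}
A homogeneous polynomial $H(y,a,b)$ with $H(1,0,0)=1$ is \defn{hyperbolic} if $H(\,\cdot\,,a,b)$ has only real roots for all $a,b\in\R$. The next lemma is G\aa rding's convexity theorem in three variables. We include the classical argument.

\begin{lem}[\cite{Gar}]\label{garding}
Let $H$ be hyperbolic. If all roots of $H(\,\cdot\,,1,0)$ and of $H(\,\cdot\,,0,1)$ are nonnegative, then so are all roots of $H(\,\cdot\,,a,b)$, for all $a,b\ge0$.
\end{lem}

\begin{proof}
Replacing $H$ by $H(y-\varepsilon b,a,b)$ and letting $\varepsilon\downarrow0$ at the end, we may assume that the roots $\mu_1,\dots,\mu_l$ of $H(\,\cdot\,,0,1)$ are positive. Regard $H$ as a polynomial in $b$. Its leading coefficient is the nonzero constant $H(0,0,1)$, so its zeros $b_1,\dots,b_l$ depend continuously on $(y,a)$ as a multiset. At $a=0$ they are $y/\mu_1,\dots,y/\mu_l$.

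Fix $y\notin\R$ and let $a$ vary over $\R$. By hyperbolicity no $b_i$ is ever real, so all of them stay on the same side of the real axis as $y$. Approaching a real $y$ from above and from below, we see that the $b_i$ are real whenever $y$ and $a$ are real.

Now fix $y<0$ and let $a$ increase from $0$. The $b_i$ start out negative and remain real. They never vanish, since $H(y,a,0)\ne0$ by hypothesis. Hence they remain negative, and $H(y,a,b)\ne0$ for all $a,b\ge0$.
\end{proof}

\subsection{Holomorphic maps}
An isolated zero of a holomorphic map between spaces of equal dimension has positive local degree, so it survives small perturbations \cite[Section 5.2]{GH}. We use this fact in the following form.

\begin{thm}[Hurwitz's theorem]\label{hurwitz}
Let $U\subseteq\C^d$ be open, and let $F_k:U\to\C^d$ be holomorphic maps converging locally uniformly to $F$. Suppose that $p\in U$ is an isolated point of $F^{-1}(F(p))$. Then there are points $p^{[k]}\to p$ such that $F_k(p^{[k]})=F(p)$ for all large $k$.\hfill\qed
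\end{thm}

\section{Reality for simple zeros}\label{sec_reality}

\noindent In this section we prove the case of Theorem \ref{reality} that we need.

\begin{prop}\label{generic_reality}
Let $V\subseteq\C[u]$ be an $N$-dimensional space whose Wronskian has only real, simple zeros. Then $V$ has a basis in $\R[u]$.
\end{prop}

Choose a basis $f_1,\dots,f_N$ of $V$ with distinct degrees, and let $x_1,\dots,x_n$ be the zeros of its Wronskian $w$. Then $V$ is the kernel in $\C[u]$ of the operator
$$
Df:=\frac{\Wr(f_1,\dots,f_N,f)}{w}=f^{(N)}+b_1f^{(N-1)}+\dots+b_Nf.
$$
Expanding along the last column shows that $b_1=-w'/w$, and that $wb_i$ is a polynomial of degree at most $\sum_j\deg f_j-\binom N2-i=\deg w-i$. Hence
\begin{equation}\label{partial_fractions}
b_i=-\sum_{a=1}^n\frac{(c_i)_a}{u-x_a}\quad\text{for some vectors }c_1,\dots,c_N\in\C^n,
\end{equation}
where $c_1=\one:=(1,\dots,1)^T$. Our task is to show that every $c_i$ is real. For $q\in\C^n$, define the $n\times n$ \defn{Calogero--Moser matrix} $Z=Z(q)$ by
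$$
Z_{aa}:=q_a,\qquad Z_{ab}:=-\frac1{x_a-x_b}\quad(a\ne b).
$$

\begin{lem}\label{lax}
There exists $q\in\C^n$ such that $c_i=Z^{i-1}\one$ for $1\le i\le N$, and $Z^N\one=0$.
\end{lem}

\begin{proof}
Fix $a$ and put $\xi=u-x_a$. Since $b_1=-\xi^{-1}+O(1)$ and every $b_i$ is $O(\xi^{-1})$, we can define $q_a$ by
$$
D(\xi^{N-1})=-(N-1)!\,(\xi^{-1}+q_a)+O(\xi).
$$
Take a basis of $V$ with distinct orders of vanishing at $x_a$. As $\ord_{x_a}w=1$, the equality case of \eqref{ord_deg} forces these orders to be $0,1,\dots,N-2,N$. So every entire function $f$ is the sum of an element of $V$, a multiple of $\xi^{N-1}$, and an entire function that is $O(\xi^{N+1})$. The operator $D$ kills the first summand and sends the third to $O(\xi)$. Therefore \emph{the constant term of the Laurent series of $Df$ at $x_a$ equals $q_a$ times its residue}.

Apply this to $f=e^{su}$ with $s\in\C$. Setting $c(s):=\sum_{i=1}^Nc_is^{N-i}$, we have
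$$
De^{su}=e^{su}\Big(s^N-\sum_{b=1}^n\frac{c(s)_b}{u-x_b}\Big),
\quad\text{and so}\quad
s^N-s\,c(s)_a-\sum_{b\ne a}\frac{c(s)_b}{x_a-x_b}=-q_a\,c(s)_a.
$$
These $n$ equations say that $(s-Z)c(s)=s^N\one$. Comparing coefficients of powers of $s$ gives $c_{i+1}=Zc_i$ for $i<N$, and $Zc_N=0$.
\end{proof}

\begin{lem}\label{dunkl}
If $q\in\C^n$ satisfies $Z^N\one=0$, then $q\in\R^n$.
\end{lem}

\begin{proof}
On the space of functions $\psi:\SG_n\to\C$ on the symmetric group, define
$$
(Q_i\psi)(\sigma):=q_{\sigma(i)}\psi(\sigma),\qquad
(R_{ij}\psi)(\sigma):=\frac{\psi(\sigma\circ(i\,j))}{x_{\sigma(i)}-x_{\sigma(j)}},\qquad
Y_i:=Q_i-\sum_{j\ne i}R_{ij}.
$$

We first check that the \defn{Dunkl operators} $Y_1,\dots,Y_n$ commute. We have $R_{ji}=-R_{ij}$ and $[Q_i+Q_j,R_{ij}]=0$, and any two of the $Q$'s and $R$'s with disjoint indices commute. Moreover, for distinct $i,j,k$,
$$
C_{ijk}:=R_{ij}R_{jk}+R_{jk}R_{ki}+R_{ki}R_{ij}=0.
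$$
Indeed, $(i\,j)(j\,k)=(j\,k)(k\,i)=(k\,i)(i\,j)$, so this reduces to the identity
$$
\frac1{(\alpha-\beta)(\alpha-\gamma)}+\frac1{(\beta-\gamma)(\beta-\alpha)}+\frac1{(\gamma-\alpha)(\gamma-\beta)}=0
$$
with $(\alpha,\beta,\gamma)=(x_{\sigma(i)},x_{\sigma(j)},x_{\sigma(k)})$. Hence for $i\ne j$,
\begin{align*}
[Y_i,Y_j]&=[Q_i+Q_j,R_{ij}]+\sum_{k\ne i,j}\big([R_{ij},R_{jk}]+[R_{ik},R_{ji}]+[R_{ik},R_{jk}]\big)\\
&=\sum_{k\ne i,j}(C_{ijk}-C_{jik})=0.
\end{align*}

By definition, $Y_i$ sends the function $\sigma\mapsto v_{\sigma(i)}$ to the function $\sigma\mapsto(Zv)_{\sigma(i)}$, for any $v\in\C^n$. Taking $v=\one$, we find that every $Y_i^N$ kills the constant function $1$. We may therefore choose a nonzero function $\psi=Y_1^{m_1}\cdots Y_n^{m_n}1$ with $m_1+\dots+m_n$ maximal. Then $Y_i\psi=0$ for all $i$.

Fix $a$. The equation $(Y_i\psi)(\sigma)=0$ with $i=\sigma^{-1}(a)$ reads
\begin{equation}\label{gaudin}
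q_a\psi(\sigma)=\sum_{b\ne a}\frac{\psi((a\,b)\circ\sigma)}{x_a-x_b}\qquad\text{for all }\sigma\in\SG_n.
\end{equation}
Left translation by the involution $(a\,b)$ is given by a symmetric permutation matrix, and $x_1,\dots,x_n$ are real. So \eqref{gaudin} exhibits $q_a$ as an eigenvalue of a real symmetric matrix.
\end{proof}

\begin{proof}[Proof of Proposition \ref{generic_reality}]
By \eqref{partial_fractions} and Lemmas \ref{lax} and \ref{dunkl}, the coefficients $b_i$ of $D$ lie in $\R(u)$. (If $n=0$, they are all zero.) Hence the kernel $V$ of $D$ is closed under conjugation of coefficients, and so it is spanned by real polynomials.
\end{proof}

\begin{example}
Let $V=\langle u,u^2+1\rangle$, so that $w=u^2-1$ and $(x_1,x_2)=(1,-1)$. Then
$$
Df=f''-\frac{2u}{u^2-1}f'+\frac{2}{u^2-1}f,\qquad
Z=\frac12\begin{bmatrix}-1&-1\\1&1\end{bmatrix},\qquad
c_2=Z\one=\begin{bmatrix}-1\\1\end{bmatrix}.
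$$
We may take $\psi=Y_11$, which is minus the sign character of $\SG_2$, and \eqref{gaudin} returns $q=(-\frac12,\frac12)$.
\end{example}

\begin{rem}\label{rem_credit}
The operators in \eqref{gaudin} are the Gaudin Hamiltonians, and deducing reality from their symmetry is the central idea of \cite{MTV09a}. Lemma \ref{lax} is an instance of the pole expansion of Krichever \cite{Kri} and Wilson \cite{Wil}. The relation between nilpotent Calogero--Moser matrices and Gaudin spectra is established in \cite{MTV12} using the Bethe ansatz. Lemma \ref{dunkl} is a variant of a result of \cite{MTV09b}, which Gordon, Horozov, and Yakimov \cite{GHY} reproved using Dunkl operators \cite{Dun}, the representation theory of Cherednik algebras \cite{EG}, and a deformation argument. That $Y_i$ restricts to $Z$ comes from \cite{EG}, and our commutator calculation is that of \cite{FK}. The passage from $Y_i\psi=0$ to \eqref{gaudin} is a classical limit of the Matsuo--Cherednik correspondence \cite{Mat,Che}. What shortens the argument here is that the equation $Z^N\one=0$ yields the eigenvector $\psi$ at once, so no counting of eigenvectors is needed.
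\end{rem}

\section{From reality to positivity}\label{sec_positivity}

\noindent In this section we prove Theorem \ref{poly_positivity}. Fix a partition $\lambda$ with at most $N$ parts and an integer $M>N$. Let $E$ be the space of polynomials of degree less than $M$, and put $m:=N(M-N)=\dim\Gr(N,E)$. By \eqref{monomials}, $\Wr$ maps $\bigwedge^NE$ into the space $\C[u]_{\le m}$ of polynomials of degree at most $m$.

\begin{lem}\label{eliminant}
There is a homogeneous polynomial $P(y,w)$ on $\C\oplus\C[u]_{\le m}$, with $P(1,0)=1$, such that for every $w$ the set of roots of $P(\,\cdot\,,w)$ is
$$
\big\{\Delta_\lambda(\omega):\omega\in{\textstyle\bigwedge^N}E\text{ is decomposable and }\Wr(\omega)=w\big\}.
$$
\end{lem}

\begin{proof}
Consider the morphism $\Gr(N,E)\to\PP^{m+1}$ given by $[\omega]\mapsto[\Delta_\lambda(\omega):\Wr(\omega)]$. Its fibers are finite by Lemma \ref{finite}, so its image is a closed irreducible subvariety of dimension $m$. The image is thus the zero set of one homogeneous polynomial $P$. It does not contain $[1:0]$, so we may scale $P$ to have $P(1,0)=1$. (For $w=0$, the only root is $0$, which corresponds to $\omega=0$.)
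\end{proof}

\begin{example}
Let $N=2$, $M=4$, and $w=w_0+w_1u+\dots+w_4u^4$. The equation $\Wr(\omega)=w$ reads
$$
\Delta_\varnothing=w_0,\quad\Delta_{(1)}=w_1,\quad\Delta_{(2)}+\Delta_{(1,1)}=2w_2,\quad\Delta_{(2,1)}=3w_3,\quad\Delta_{(2,2)}=12w_4,
$$
and $\omega$ is decomposable exactly when $\Delta_{(2)}\Delta_{(1,1)}=\Delta_{(1)}\Delta_{(2,1)}-\Delta_\varnothing\Delta_{(2,2)}$. So for $\lambda=(2)$ we get $P(y,w)=y^2-2w_2y+3w_1w_3-12w_0w_4$.
\end{example}

\begin{lem}\label{real_roots}
If $w\in\R[u]_{\le m}$ is zero or has only real zeros, then $P(\,\cdot\,,w)$ has only real roots.
\end{lem}

\begin{proof}
As $P$ is monic in $y$, its roots depend continuously on $w$. So we may assume that $w$ is nonzero with simple zeros. Let $\omega$ be decomposable with $\Wr(\omega)=w$. By Proposition \ref{generic_reality}, $\omega=c\,f_1\wedge\dots\wedge f_N$ for some $c\in\C$ and $f_1,\dots,f_N\in\R[u]$. Comparing Wronskians shows that $c$ is real. Hence $\Delta_\lambda(\omega)$ is real.
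\end{proof}

Call $w\in\C[u]_{\le m}$ \defn{good} if all roots of $P(\,\cdot\,,w)$ are real and nonnegative.

\begin{lem}\label{base}
The monomials $1,u,\dots,u^m$ are good.
\end{lem}

\begin{proof}
Let $\omega$ be decomposable with $\Wr(\omega)=u^j$, and let $V\in\Gr(N,E)$ be the corresponding space. The connected group $\C^\times$, acting by rescaling $u$, preserves the set of spaces in $\Gr(N,E)$ with Wronskian proportional to $u^j$. This set is finite by Lemma \ref{finite}, so $V$ is fixed by the action, and is therefore spanned by monomials. Write $\omega=c\,u^{i_1}\wedge\dots\wedge u^{i_N}$ with $i_1<\dots<i_N$. Then $c>0$ by \eqref{monomials}, and $\Delta_\lambda(\omega)$ is either $0$ or $c\,i_1!\cdots i_N!$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly_positivity}]
We show by induction on $n$ that $u^j(u+z_1)\cdots(u+z_n)$ is good whenever $j+n\le m$ and $z_1,\dots,z_n\ge0$. Since $\lambda$ and $M$ are arbitrary, the theorem then follows from Lemma \ref{eliminant}.

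The case $n=0$ is Lemma \ref{base}. For $n\ge1$, put $g:=u^j(u+z_1)\cdots(u+z_{n-1})$ and
$$
H(y,a,b):=P\big(y,(au+b)g\big).
$$
By Lemma \ref{real_roots}, $H$ is hyperbolic. By induction $ug$ and $g$ are good, so all roots of $H(\,\cdot\,,1,0)$ and $H(\,\cdot\,,0,1)$ are nonnegative. Lemma \ref{garding} with $(a,b)=(1,z_n)$ shows that $(u+z_n)g$ is good.
\end{proof}

\section{Passing to quasi-exponentials}\label{sec_quasi}

\noindent In this section we prove Theorem \ref{main}. Two ideas are taken from \cite[Section 7]{KMT}: approximating exponentials by powers of $1+u/k$, and multiplying by an exponential to make the inequalities strict. We use Hurwitz's theorem to prescribe the Wronskians of the approximations exactly, which removes the preliminary reductions to integer exponents and simple zeros made there.

\subsection{Proof of total nonnegativity}
We prove part \ref{weak}. Fix a basis of $V$ whose Wronskian is exactly the right-hand side of \eqref{main_wronskian}. We must show that the numbers \eqref{plucker} are nonnegative, and by continuity we may assume that $t>-z_1,\dots,-z_n$. The coordinate indexed by $\varnothing$ is then positive. After translating $u$, we may assume that $t=0$ and $z_1,\dots,z_n>0$. It remains to show that the ratios $\Delta_\lambda/\Delta_\varnothing$, which do not depend on the basis, are nonnegative.

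Apply Gaussian elimination within each group of equal exponents. We may then assume that $p_i$ is monic of degree $d_i$, and that whenever $h_i=h_j$ with $i\ne j$, we have $d_i\ne d_j$ and $u^{d_j}$ does not occur in $p_i$. Let $\cA$ be the affine space of all tuples $v=(v_1,\dots,v_N)$ of polynomials satisfying these conditions, with the same $d_1,\dots,d_N$. It contains $p=(p_1,\dots,p_N)$, and its dimension is
$$
d:=d_1+\dots+d_N-r,\qquad\text{where }r:=\#\{i<j:h_i=h_j\}.
$$
By uniqueness of the reduced echelon form, distinct points $v\in\cA$ give distinct spaces $\langle e^{h_1u}v_1,\dots,e^{h_Nu}v_N\rangle$. All of these lie in one finite-dimensional space of entire functions.

For $v\in\cA$ and an integer $k\ge1$, set
$$
f_{i,k}(v):=\Big(1+\frac uk\Big)^{\lfloor kh_i\rfloor}v_i,\qquad
e_k:=\sum_{i=1}^N\lfloor kh_i\rfloor+r-\binom N2,
$$
and define
\begin{align*}
G_k(v;u)&:=\Big(1+\frac uk\Big)^{-e_k}\Wr\big(f_{1,k}(v),\dots,f_{N,k}(v)\big),\\
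G(v;u)&:=e^{-(h_1+\dots+h_N)u}\Wr\big(e^{h_1u}v_1,\dots,e^{h_Nu}v_N\big).
\end{align*}
We claim that $G_k(v;u)$ is a polynomial in $u$ of degree at most $d$. In a group of $l$ equal exponents, the span of the corresponding $v_i$ has a basis with distinct orders of vanishing at $-k$, and these orders sum to at least $\binom l2$. So by \eqref{ord_deg}, the Wronskian of the $f_{i,k}(v)$ vanishes to order at least $e_k$ at $-k$. By \eqref{ord_deg} again, its degree is at most $e_k+d$. This proves the claim.

As $k\to\infty$ we have $\lfloor kh_i\rfloor/k\to h_i$ and $e_k/k\to h_1+\dots+h_N$, so $G_k\to G$ locally uniformly on $\cA\times\C$. Hence $G(v;u)$ is also a polynomial in $u$ of degree at most $d$, and the coefficients of $G_k$ converge to those of $G$ locally uniformly on $\cA$. Since $G(p;0)\ne0$, the maps
$$
F_k(v):=\frac{G_k(v;u)}{G_k(v;0)},\qquad F(v):=\frac{G(v;u)}{G(v;0)}
$$
are holomorphic on a fixed neighborhood of $p$ for large $k$, and $F_k\to F$ uniformly there. They take values in the $d$-dimensional affine space of polynomials of degree at most $d$ with constant term $1$. The fibers of $F$ are finite by Lemma \ref{finite}.

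Theorem \ref{hurwitz} now provides points $p^{[k]}\to p$ with $F_k(p^{[k]})=F(p)$ for large $k$. (If $d=0$, take $p^{[k]}=p$.) The Wronskian of the polynomials $f_{i,k}(p^{[k]})$ is then a nonzero multiple of
$$
\Big(1+\frac uk\Big)^{e_k}(u+z_1)\cdots(u+z_n),
$$
so all of its zeros are negative. By Theorem \ref{poly_positivity}, these polynomials satisfy $\Delta_\lambda/\Delta_\varnothing\ge0$ for all $\lambda$. They converge locally uniformly to the functions $e^{h_iu}p_i$, for which $\Delta_\varnothing\ne0$. Hence $\Delta_\lambda/\Delta_\varnothing\ge0$ for $V$.\hfill\qed

\subsection{Proof of total positivity}
We prove part \ref{strict}. As before, assume that $t=0$ and $z_1,\dots,z_n>0$. Choose a basis $f_1,\dots,f_N$ of $V$ with $\Delta_\varnothing=1$, let $c:=\min_ih_i>0$, and put
$$
\delta_\lambda(s):=\Delta_\lambda\big(e^{(s-c)u}f_1,\dots,e^{(s-c)u}f_N\big).
$$
Multiplying each $f_j$ by $e^{(s-c)u}$ multiplies the Wronskian by $e^{N(s-c)u}$. Therefore $\delta_\varnothing(s)=1$ for all $s$, and part \ref{weak} applied to $e^{-cu}V$ gives $\delta_\lambda(0)\ge0$ for all $\lambda$.

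For any entire function $g$, the $s$-derivative of $(e^{su}g)^{(i)}(0)$ is $i\,(e^{su}g)^{(i-1)}(0)$. Differentiating the determinant $\delta_\lambda$ row by row, and discarding the terms with a zero row or two equal rows, we obtain
$$
\delta_\lambda'(s)=\sum_j(\lambda_j+N-j)\,\delta_{(\lambda_1,\dots,\lambda_j-1,\dots,\lambda_N)}(s).
$$
Here $j$ runs over the indices with $\lambda_j>\lambda_{j+1}$, where $\lambda_{N+1}:=0$. If $\lambda\ne\varnothing$, the sum is nonempty and its coefficients are positive. By induction on $\lambda_1+\dots+\lambda_N$, it follows that $\delta_\lambda(s)>0$ for all $s>0$. Taking $s=c$ shows that $V$ is totally positive about $u=0$.\hfill\qed

\begin{rem}
We used reality only for polynomials with simple Wronskian zeros, and the general case now follows. Let $V$ be a space of quasi-exponentials with real exponents whose Wronskian has only real zeros. By Theorem \ref{main}, the space $e^{cu}V$ has real Pl\"ucker coordinates about $u=t$ for large real $c$ and $t$, so $V$ has a real basis. This recovers Theorem \ref{reality} and its extension to quasi-exponentials \cite{MTV08,MTV09b}.
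\end{rem}

\end{document}
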